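\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{otherl}{Lemma}
\renewcommand{\theotherl}{\Alph{otherl}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Weak factorization with $n+1$ products]
{Weak factorization with $n+1$ products for weighted Bergman spaces on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A36, 30H20}
\keywords{Weak factorization, Bergman spaces, quantitative transversality}

\begin{abstract}
We prove that every function in a weighted Bergman space $A^q_\beta$, $0<q<\infty$, on the unit ball of $\C^n$ is a sum of $n+1$ products of functions from two weighted Bergman spaces, with control of the norms. The number of products has to grow linearly with $n$, and for some exponents and weights $n-1$ products are not enough.
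\end{abstract}

\maketitle

\section{Introduction}

In one variable, a function in a Hardy or Bergman space can be factored by distributing its zeros. This goes back to F.~Riesz for Hardy spaces, and Horowitz \cite{Ho} proved that $A^q_\alpha=A^{p_1}_\alpha\cdot A^{p_2}_\alpha$ on the unit disk when $1/q=1/p_1+1/p_2$. On the unit ball $\Bn$ of $\C^n$ with $n\ge2$, Gowda \cite{Gow} showed that these products fill only a set of first category. The usual substitute, which originates with Coifman, Rochberg and Weiss \cite{CRW}, is the weak product $X\odot Y$. It consists of the series $\sum_k g_kh_k$ with $\sum_k\|g_k\|_X\|h_k\|_Y<\infty$.

Weak factorizations of $A^q_\beta$ for $q\le1$ follow from the atomic decomposition \cite{CR}. For $1<q<\infty$, Pau and Zhao \cite{PZ} proved, by means of Hankel forms, that
$A^q_\beta=A^{p_1}_{\alpha_1}\odot A^{p_2}_{\alpha_2}$ whenever
\begin{equation}\label{conj}
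\frac1{p_1}+\frac1{p_2}=\frac1q,\qquad
\frac{\alpha_1}{p_1}+\frac{\alpha_2}{p_2}=\frac\beta q.
\end{equation}
Their theorem has been extended to doubling weights on the disk by Duan, R\"atty\"a, Wang and Wu \cite{DRWW}, and to tent spaces by Chen and Liu \cite{CL}. See \cite{BBT} for Bergman--Orlicz spaces. These results use infinite series. To our knowledge it was not known, for any $n\ge2$, whether a finite sum is always enough. Our main result says that $n+1$ terms suffice, for all exponents and weights.

\begin{thm}\label{main}
Let $0<q,p_1,p_2<\infty$ and $\beta,\alpha_1,\alpha_2>-1$ satisfy \eqref{conj}. Every $f\in A^q_\beta(\Bn)$ can be written as
\[
f=g_1h_1+\dots+g_{n+1}h_{n+1},\qquad g_j\in A^{p_1}_{\alpha_1}(\Bn),\quad h_j\in A^{p_2}_{\alpha_2}(\Bn),
\]
with $\sum_j\|g_j\|_{p_1,\alpha_1}\|h_j\|_{p_2,\alpha_2}\le C\|f\|_{q,\beta}$, where $C$ does not depend on $f$.
\end{thm}

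By H\"older's inequality every such sum lies in $A^q_\beta$. So the theorem describes $A^q_\beta$ exactly, also when $q<1$.

Let us fix the notation. We write $\Sn$ for the unit sphere, $\langle z,w\rangle=\sum z_j\bar w_j$ for the Hermitian product, and $z\cdot w=\sum z_jw_j$ for the bilinear one. Put $\delta(z)=1-|z|^2$. If $dv$ is the normalized volume on $\Bn$ and $\alpha>-1$, then $dv_\alpha=c_\alpha\delta^\alpha dv$, with $c_\alpha=\Gamma(n+\alpha+1)/(n!\,\Gamma(\alpha+1))$. The space $A^p_\alpha$ consists of the holomorphic functions with $\|f\|_{p,\alpha}^p=\int_{\Bn}|f|^pdv_\alpha<\infty$.

The next result shows that there is little room to improve the number $n+1$.

\begin{thm}\label{lower}
Assume \eqref{conj}, and suppose that every function in $A^q_\beta(\Bn)$ is a sum of $N$ products $gh$ with $g\in A^{p_1}_{\alpha_1}$ and $h\in A^{p_2}_{\alpha_2}$.
\begin{itemize}
\item[(i)] One always has $N\ge\frac n2\min\{q/p_1,\,q/p_2\}$.
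\item[(ii)] For each $T>0$ there is $s_0=s_0(n,T)$ such that $N\ge n$ whenever
\[
\frac{n+1+\alpha_2}{p_2}\le T,\qquad \frac n{p_1}<\frac{1+\alpha_2}{p_2},\qquad \frac{1+\beta}q>s_0.
\]
\end{itemize}
\end{thm}

\textit{Remarks.} For fixed exponents, the least possible $N$ is comparable to $n$. For example, it lies between $n/4$ and $n+1$ for $A^1=A^2\odot A^2$. Part (ii) applies with $T=1$ to $\alpha_1=\alpha_2=\beta=\alpha$, $p_1=2n$, $p_2=n+1+\alpha$ when $\alpha$ is large, and then $q>1$. Hence the least number of products that works for all parameters is either $n$ or $n+1$. We have not been able to decide which.

\medskip

Theorem \ref{main} comes from a pointwise factorization. Let $d$ denote the Bergman distance. We call a positive continuous function $W$ on $\Bn$ \emph{admissible} if there are an integer $K\ge1$ and $\eta>0$ such that
\begin{align}
W(z)&\le Ke^{Kd(z,w)}\,W(w), && z,w\in\Bn,\tag{W1}\\
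W(rz)&\le K\big(\delta(z)/\delta(rz)\big)^{\eta}\,W(z), && z\in\Bn,\ 0\le r\le1.\tag{W2}
\end{align}
The simplest examples are the powers $\delta^{-s}$ with $s>0$.

\begin{thm}\label{pointwise}
Let $W_1,W_2$ be admissible with constants $K,\eta$, and let $f$ be holomorphic on $\Bn$ with $|f|\le W_1W_2$. There are holomorphic maps $g,h:\Bn\to\C^{n+1}$ such that
\[
f=g\cdot h,\qquad |g|\le CW_1,\qquad |h|\le CW_2,
\]
where $C=C(n,K,\eta)$. Moreover, $|g|\ge W_1/C$ on a sequence of spheres $\{|z|=r_j\}$ with $r_j\to1$.
\end{thm}

We build $g$ and $h$ one scale at a time. Adding to $h$ a map $Q$ with $g\cdot Q=0$ does not change the product. Such maps take values in a bundle of complex rank $n$, while $\Sn$ has real dimension $2n-1$, so $Q$ can be made large on the whole sphere. We enlarge $h$ and $g$ alternately in this way. This keeps the pair $(g,h)$ away from zero, and one step of Newton's method then absorbs the next part of $f$.

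Several ingredients have earlier sources. Sums of peak functions with uniform lower bounds go back to Ryll and Wojtaszczyk \cite{RW} and Aleksandrov \cite{Al}; see also \cite{AD}. Pushing a map in orthogonal directions is the method of L\o w \cite{Lo} and Forstneri\v c \cite{Fo} for constructing proper maps. Lemma \ref{avoid} is a simple case of Donaldson's quantitative transversality \cite{Do}, which we prove with the Lov\'asz local lemma. For Theorem \ref{lower}(ii) we adapt Brody's reparametrization \cite{Br} and Mohsen's construction of hyperbolic hypersurfaces \cite{Mo}. Part (i) is an analytic form of the relation between sums of products of polynomials and singular loci, used for instance in \cite{AH}.

Section \ref{pre} collects known facts. In Section \ref{red} we deduce Theorem \ref{main}, for a larger class of weights, from Theorem \ref{pointwise}. Theorems \ref{pointwise} and \ref{lower} are proved in Sections \ref{pf} and \ref{low}. Section \ref{fur} contains some consequences and questions.

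We write $a\lesssim b$ if $a\le Cb$ for an inessential constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Preliminaries}\label{pre}

The following facts can be found in \cite{Ru} and \cite[Chapters 1 and 2]{Zhu}. Let $\varphi_a$ be the involutive automorphism of $\Bn$ that interchanges $0$ and $a$. Then $d(z,w)=\operatorname{artanh}|\varphi_z(w)|$, and
\begin{equation}\label{cosh}
\cosh^2d(z,w)=\frac{|1-\langle z,w\rangle|^2}{\delta(z)\delta(w)}.
\end{equation}
Holomorphic self-maps of the ball do not increase $d$. For $z,w\in\Bn$ and $|a|\le1$,
\begin{equation}\label{comp}
\delta(z)\le e^{2d(z,w)}\delta(w),\qquad |1-\langle z,a\rangle|\le e^{2d(z,w)}|1-\langle w,a\rangle|.
\end{equation}
We also use the elementary inequality $|1-\lambda|\le2|1-r\lambda|$, for $|\lambda|\le1$ and $0\le r\le1$.

The measure $d\tau=\delta^{-n-1}dv$ is invariant, and the ball $D(z,r)=\{w:d(z,w)<r\}$ has $\tau$-measure $\sinh^{2n}r$. For holomorphic $f$ and $p>0$,
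\begin{equation}\label{sub}
|f(z)|^p\lesssim\int_{D(z,1)}|f|^p\,d\tau.
\end{equation}
In particular $|f|\lesssim\|f\|_{p,\alpha}\,\delta^{-(n+1+\alpha)/p}$. The operator
\[
P_\alpha F(z)=\int_{\Bn}\frac{F(w)\,dv_\alpha(w)}{(1-\langle z,w\rangle)^{n+1+\alpha}}
\]
reproduces the functions of $A^1_\alpha$.

If $F$ is a holomorphic map with $|F|\le W$ and $W$ satisfies (W1), then
\begin{equation}\label{lip}
|F(z)-F(w)|\le C(K)\,d(z,w)\,e^{Kd(z,w)}\,W(w).
\end{equation}
For $d(z,w)\le1/2$ this is the Schwarz lemma on $D(w,1)$. Otherwise it is immediate from (W1).

We need two more results. The first is contained in \cite[Theorem 1.12]{Zhu}.

\begin{otherl}\label{FR}
If $\gamma>0$, then
$\displaystyle\int_{\Bn}\frac{\delta(z)^{\gamma-1}\,dv(z)}{|1-\langle z,w\rangle|^{n+1+\gamma}}\lesssim\frac1{\delta(w)}$ for $w\in\Bn$.
\end{otherl}

The second is the local lemma of Erd\H os and Lov\'asz; see \cite[Corollary 5.1.2]{AS}.

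\begin{otherl}\label{LLL}
Consider finitely many events of probability at most $p$. Suppose that each is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
\end{otherl}

\section{Weak factorizations and admissible majorants}\label{red}

For a positive weight $\Omega$, let $A^p(\Omega)$ be the space of holomorphic functions with
\[
\|f\|^p_{A^p(\Omega)}=\int_{\Bn}|f|^p\,\frac{dv}{\Omega\,\delta}<\infty.
\]
Theorem \ref{main} is the case $\Omega_i=\delta^{-1-\alpha_i}$ of the following statement, which we deduce from Theorem \ref{pointwise}.

\begin{prop}\label{general}
Let $\Omega_1,\Omega_2$ be admissible, $0<p_1,p_2<\infty$, $1/q=1/p_1+1/p_2$ and $\Omega^{1/q}=\Omega_1^{1/p_1}\Omega_2^{1/p_2}$. Every $f\in A^q(\Omega)$ can be written as $\sum_{j=1}^{n+1}g_jh_j$ with
\[
\sum_j\|g_j\|_{A^{p_1}(\Omega_1)}\|h_j\|_{A^{p_2}(\Omega_2)}\lesssim\|f\|_{A^q(\Omega)}.
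\]
\end{prop}

\begin{proof}
Let $\|f\|_{A^q(\Omega)}=1$. Take $\gamma>0$ smaller than the exponents $\eta$ of $\Omega_1$ and $\Omega_2$, and put
\[
U(z)=\int_{\Bn}\frac{|f(w)|^q}{|1-\langle z,w\rangle|^{n+1+\gamma}}\,\frac{dv(w)}{\Omega(w)},\qquad
W_i=(U\delta^\gamma\Omega_i)^{1/p_i}.
\]
By \eqref{comp}, $U$ satisfies (W1). Also $U(rz)\le2^{n+1+\gamma}U(z)$ for $0\le r\le1$. Hence $W_1$ and $W_2$ are admissible, with constants independent of $f$.

Restricting the integral to $D(z,1)$ and using \eqref{sub} gives $U\gtrsim\delta^{-\gamma}|f|^q/\Omega$, that is, $|f|\lesssim W_1W_2$. By Fubini's theorem and Lemma \ref{FR},
\[
\int_{\Bn}W_i^{p_i}\frac{dv}{\Omega_i\,\delta}=\int_{\Bn}U\delta^{\gamma-1}dv\lesssim1.
\]
The components of the maps given by Theorem \ref{pointwise} are therefore the required factors.
\end{proof}

\section{Proof of Theorem \ref{pointwise}}\label{pf}

\subsection{Transversality}
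The first lemma will be used again in Section \ref{low}.

\begin{lemma}\label{avoid}
Let $\Lambda$ be a finite or countable set, $E$ a finite-dimensional complex Hilbert space, $r\ge1$ an integer and $L\ge1$. For each $b\in\Lambda$, let $X_b$ be a compact metric space that has an $\e$-net with at most $L\e^{1-2r}$ points for every $0<\e<1$. For $a,b\in\Lambda$ and $x\in X_b$, let $T_{ab}(x):E\to\C^m$ be linear. Assume that:
\begin{itemize}
\item[(i)] the supremum norm and the Lipschitz constant of $T_{ab}$ on $X_b$ are at most $\omega_{ab}$, where $\omega_{ab}=\omega_{ba}$ and $\sum_a\omega_{ab}^{1/4}\le L$ for all $b$;
\item[(ii)] each $T_{bb}(x)$ has at least $r$ singular values greater than or equal to $1/L$.
\end{itemize}
Then there are $\xi_a\in E$ with $|\xi_a|\le1$ such that
\[
\Big|\sum_aT_{ab}(x)\xi_a\Big|\ge c\qquad(b\in\Lambda,\ x\in X_b),
\]
where $c>0$ depends only on $L$, $r$ and $\dim E$.
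\end{lemma}

\begin{proof}
Let $\kappa>0$ be small and $J_b=\{a:\omega_{ab}>\kappa^4\}$. Then $b\in J_b$, the set $J_b$ has at most $L/\kappa$ elements, and $\sum_{a\notin J_b}\omega_{ab}\le L\kappa^3$. Choose the $\xi_a$ independently and uniformly in the unit ball of $E$. Put $S_b(x)=\sum_{a\in J_b}T_{ab}(x)\xi_a$, and let $\mathcal E_b$ be the event that $\min_{X_b}|S_b|<2L\kappa^3$.

The function $S_b$ is $L^4$-Lipschitz. So on $\mathcal E_b$ we have $|S_b(x)|\le3L^4\kappa^3$ at some point $x$ of a fixed $\kappa^3$-net. Fix $x$ and the $\xi_a$ with $a\ne b$. By (ii), this inequality confines $r$ orthonormal coordinates of $\xi_b$ to a ball of radius $3L^5\kappa^3$. Therefore
\[
\mathbb P(\mathcal E_b)\lesssim\kappa^{3(1-2r)}\kappa^{6r}=\kappa^3.
\]
By the symmetry of $\omega$, the set $J_b$ meets at most $L^2\kappa^{-2}$ of the sets $J_{b'}$. For $\kappa$ small, Lemma \ref{LLL} shows that any finite family of the events $\mathcal E_b$ can be avoided. These events are open in a compact product of balls, so all of them can be avoided at once. The conclusion follows with $c=L\kappa^3$.
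\end{proof}

\subsection{Division}

\begin{lemma}\label{div}
Let $V_1,V_2$ satisfy {\rm(W1)}, and let $g,h:\Bn\to\C^{n+1}$ be holomorphic with
\[
L^{-1}\le|g|/V_1+|h|/V_2\le L.
\]
Let $M$ be a sufficiently large integer, depending only on $n,K,L$. Then every holomorphic $F$ with $|F|\le V_1V_2\delta^{-M}$ has the form $F=g\cdot v+u\cdot h$, where $u,v$ are holomorphic and
\[
|u|\le CV_1\delta^{-M},\qquad|v|\le CV_2\delta^{-M},\qquad C=C(n,K,L).
\]
\end{lemma}

\begin{proof}
Implicit constants depend only on $n,K,L$. Let $P=P_\alpha$ with $\alpha=2M-n-1$, so that $c_\alpha\le(2M)^n$. Fix $z\in\Bn$, and suppose that
\[
|\Phi(w)|\le d(z,w)^je^{3Kd(z,w)}\delta(w)^{-M}\qquad(w\in\Bn),
\]
with $j=0$ or $j=1$. We use \eqref{cosh}, the invariance of $\tau$, and the bounds $d(0,w)\le|w|/\delta(w)$ and $e^{2d(0,w)}\le4/\delta(w)$. For large $M$ they give
\begin{equation}\label{conc}
\begin{split}
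\delta(z)^M|P\Phi(z)|&\le c_\alpha\int_{\Bn}d(0,w)^je^{3Kd(0,w)}\delta(w)^Md\tau(w)\\
&\lesssim M^n\int_{\Bn}|w|^j\delta(w)^{M-2K-n-2}dv(w)\lesssim M^{-j/2}.
\end{split}
\end{equation}

Put $\Delta=|g|^2/V_1^2+|h|^2/V_2^2$, $\tilde g=\bar g/(V_1^2\Delta)$ and $\tilde h=\bar h/(V_2^2\Delta)$. Then $g\cdot\tilde g+h\cdot\tilde h=1$, $|\tilde g|\lesssim1/V_1$ and $|\tilde h|\lesssim1/V_2$. Let $Y$ be the Banach space of holomorphic functions with norm $\|F\|=\sup|F|\delta^M/(V_1V_2)$. Since $V_1V_2=O(\delta^{-K})$, we have $Y\subset A^1_\alpha$ for $M>K+n$. By (W1) and \eqref{conc} with $j=0$,
\begin{equation}\label{uv}
|P(F\tilde g)|\lesssim\|F\|V_2\delta^{-M},\qquad|P(F\tilde h)|\lesssim\|F\|V_1\delta^{-M}.
\end{equation}

Define $SF=g\cdot P(F\tilde g)+h\cdot P(F\tilde h)$. As $PF=F$, we have $SF(z)-F(z)=P\Phi_z(z)$, where
\[
\Phi_z(w)=F(w)\big[(g(z)-g(w))\cdot\tilde g(w)+(h(z)-h(w))\cdot\tilde h(w)\big].
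\]
By \eqref{lip} and (W1),
\[
|\Phi_z(w)|\lesssim\|F\|\,V_1(z)V_2(z)\,d(z,w)e^{3Kd(z,w)}\delta(w)^{-M}.
\]
Now \eqref{conc} with $j=1$ gives $\|S-I\|\lesssim M^{-1/2}$ on $Y$. For large $M$ the operator $S$ is invertible with $\|S^{-1}\|\le2$. Apply \eqref{uv} to $S^{-1}F$.
\end{proof}

\subsection{Orthogonal corrections}
For $0<t\le1/2$ and $a\in\Sn$ we define, on the ball $B_t=\{|z|<1+t\}$,
\[
\delta_t(z)=1+2t-|z|,\qquad\rho_t=\frac t{\delta_t},\qquad
\psi_a(z)=\frac t{1+2t-\langle z,a\rangle},
\]
and $W^t(z)=W((1-2t)z)$. On $B_t$ one has $|\psi_a|\le\rho_t\le1$ and $\delta((1-2t)z)\asymp\delta_t(z)$.

By \eqref{cosh}, $\cosh d\big((1-2t)z,(1-2t)a\big)\lesssim1/|\psi_a(z)|$, and a further dilation can only decrease this distance. So if $W$ satisfies (W1) and $t\le s\le1/2$, then
\begin{equation}\label{Wpsi}
|\psi_a(z)|^K\lesssim\frac{W^s(z)}{W^s(a)}\lesssim|\psi_a(z)|^{-K}\qquad(z\in B_t,\ a\in\Sn).
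\end{equation}
From now on $\ell=2K+1$.

\begin{lemma}\label{jump}
There are constants $C_1\ge4^\ell$ and $0<c_1<1/2$, depending only on $n$ and $K$, with the following property. Let $0<t\le1/4$, let $W$ satisfy {\rm(W1)}, and let $G:B_t\to\C^{n+1}$ be holomorphic, without zeros on $\Sn$, and such that
\begin{equation}\label{H}
|G(z)|\le2|G(a)|\,|\psi_a(z)|^{-K-1}\qquad(z\in B_t,\ a\in\Sn).
\end{equation}
Then there is a holomorphic $Q:B_t\to\C^{n+1}$ with $G\cdot Q=0$,
\[
|Q|\le C_1W^t\rho_t^\ell\ \text{ on }B_t,\qquad
|Q(z)|\ge c_1W^t(z)\ \text{ for }\big||z|-1\big|<c_1t.
\]
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Sn$ be maximal subject to $|1-\langle a,b\rangle|\ge t$ for distinct $a,b\in\Lambda$. For $\zeta\in\Sn$ and $R\ge1$, at most $CR^n$ points of $\Lambda$ satisfy $|1-\langle\zeta,a\rangle|\le Rt$; see \cite[Section 5.1]{Ru}. Since $|\psi_a(r\zeta)|\lesssim t/(t+|1-\langle\zeta,a\rangle|)$ for $0\le r<1+t$, we get
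\begin{equation}\label{sum}
\sum_{a\in\Lambda}|\psi_a(z)|^{n+1}\lesssim1\qquad(z\in B_t).
\end{equation}

Let $E$ be the space of antisymmetric complex matrices of order $n+1$, with the Hilbert--Schmidt norm. For $\xi\in E$ put
\[
\Phi_a(z)\xi=W^t(a)\,\psi_a(z)^{4K+4n+6}\,\frac{\xi G(z)}{|G(a)|}.
\]
We take $Q=\sum_a\Phi_a\xi_a$, with $|\xi_a|\le1$ to be chosen. Antisymmetry gives $G\cdot Q=0$. By \eqref{Wpsi} and \eqref{H},
\begin{equation}\label{Phi}
\|\Phi_a(z)\|\lesssim W^t(z)\,|\psi_a(z)|^{\ell+4(n+1)}.
\end{equation}
The upper bound for $Q$ follows from this and \eqref{sum}.

For $b\in\Lambda$ and $x=(x_1,x')\in\C\times b^\perp$, put $z_b(x)=b+tx_1b+\sqrt t\,x'$. Then
\[
|z_b(x)|^2=1+t\big(2\operatorname{Re}x_1+t|x_1|^2+|x'|^2\big).
\]
Let $X_b=\{x:|x_1|\le1,\ |z_b(x)|=1\}$. By the maximality of $\Lambda$, the sets $z_b(X_b)$ cover $\Sn$. Each $X_b$ is a part of a convex hypersurface and lies in the ball $|x|\le2$. It therefore has $\e$-nets with $O(\e^{1-2n})$ points.

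For a small absolute constant $c$, the map $z_b$ sends the $c$-neighborhood of $X_b$ into $B_t$. At the points $z$ of the image we have $W^t(z)\asymp W^t(b)$ and
\[
|\langle z-b,a\rangle|\lesssim t+\sqrt t\,|1-\langle b,a\rangle|^{1/2}.
\]
Thus $|\psi_a(b)|^{-1}\le|\psi_a(z)|^{-1}+C|\psi_a(b)|^{-1/2}$, and so $|\psi_a(z)|\lesssim|\psi_a(b)|$. By \eqref{Phi}, \eqref{sum} and Cauchy's estimates, the maps $T_{ab}(x)=\Phi_a(z_b(x))/W^t(b)$ satisfy condition (i) of Lemma \ref{avoid} with $\omega_{ab}=C|\psi_a(b)|^{4(n+1)}$.

For $y\in\C^{n+1}$, the map $\xi\mapsto\xi y$ on $E$ has $n$ singular values equal to $|y|/\sqrt2$. This is clear when $y$ is a multiple of a coordinate vector, and the general case follows by replacing $\xi$ with $U^T\xi U$ for a unitary $U$. If $z\in z_b(X_b)$, then $|\psi_b(z)|=|\psi_z(b)|\ge1/3$, and \eqref{H} gives $|G(z)|\gtrsim|G(b)|$. Hence condition (ii) holds with $r=n$.

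Lemma \ref{avoid} now provides $\xi_a$ such that $|Q|\gtrsim W^t$ on $\Sn$. For $\zeta\in\Sn$, the map $\lambda\mapsto Q(\lambda\zeta)$ is bounded by $CW^t(\zeta)$ on the disk $|\lambda-1|<t$. By the Schwarz lemma, the lower bound persists for $|\lambda-1|<c_1t$ if $c_1$ is small.
\end{proof}

\subsection{The iteration}

\begin{proof}[\textbf{Proof of Theorem \ref{pointwise}}]
We choose, in this order, a large number $A$, an integer $M\ge\ell$ depending on $A$, and a small $\e>0$. All three depend only on $n,K,\eta$. Constants implicit in $\lesssim$ depend only on $n,K,\eta$ and not on these choices. Constants written $C_A$ may depend on $A$ and $M$, but not on $\e$. After multiplying $f$ by a constant, we assume that $|f|\le\e^2W_1W_2$.

Let $t_k=A^{-k}/2$ for $k\ge0$. We abbreviate $B_{t_k},\delta_{t_k},\rho_{t_k},W_i^{t_k}$ to $B_k,\delta_k,\rho_k,W_{i,k}$. For $j\le k$, conditions (W1) and (W2) give, on $B_k$,
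\begin{equation}\label{Wjk}
W_{i,j}\lesssim\Big(\frac{\delta_k}{\delta_j}\Big)^\eta W_{i,k},\qquad
W_{i,k}\lesssim\Big(\frac{\delta_j}{\delta_k}\Big)^KW_{i,j},\qquad
1\le\frac{\delta_j}{\delta_k}\le2A^{k-j}.
\end{equation}
Put $\Sigma_0=B_0$, and $\Sigma_k=\{z:||z|-1|<c_1t_k\}$ for $k\ge1$.

\smallskip
\emph{Step 1: approximation of $f$.} Define
\[
f_k(z)=\sum_{j=1}^M(-1)^{j+1}\binom Mjf\big((1-2t_k)^jz\big),\qquad z\in B_k.
\]
By (W2), $|f_k|\le C_A\e^2W_{1,k}W_{2,k}$ on $B_k$. We claim that
\begin{equation}\label{approx}
|f-f_k|\le C_A\e^2W_1W_2\,\rho_k^M\quad\text{on }\Bn.
\end{equation}
This is clear from (W2) when $1-|z|$ is less than a fixed large multiple of $Mt_k$. Otherwise, $f(z)-f_k(z)$ is, up to sign, the $M$-th difference of $x\mapsto f(e^{-x}z)$ at $0$, with step $-\log(1-2t_k)\asymp t_k$. By (W1), this function is bounded by $C\e^2W_1(z)W_2(z)$ on a complex disk $|x|<c(1-|z|)$. Cauchy's estimates give \eqref{approx}.

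It follows that
\begin{equation}\label{diff}
|f_{k+1}-f_k|\le C_A\e^2W_{1,k+1}W_{2,k+1}\,\rho_{k+1}^M\quad\text{on }B_{k+1}.
\end{equation}
Indeed, if $|z|\ge1-t_k$, then $\rho_{k+1}(z)\ge1/(2A)$ and we bound the two terms separately. If $|z|<1-t_k$, we use \eqref{approx} and $W_i(z)\asymp W_{i,k+1}(z)$.

\smallskip
\emph{Step 2: the inductive hypothesis.} Let $V_k=W_{1,k}$ for even $k$, and $V_k=W_{2,k}$ for odd $k$. We construct holomorphic maps $Q_k,u_k,v_k:B_k\to\C^{n+1}$ and set
\[
g_k=\sum_{j\le k}u_j+\sum_{j\le k,\ j\text{ even}}Q_j,\qquad
h_k=\sum_{j\le k}v_j+\sum_{j\le k,\ j\text{ odd}}Q_j.
\]
They will satisfy:
\begin{itemize}
\item[(a)] $|Q_k|\le C_1V_k\rho_k^\ell$ on $B_k$, and $|Q_k|\ge c_1V_k$ on $\Sigma_k$;
\item[(b)] $|u_k|\le\sqrt\e\,W_{1,k}\rho_k^\ell$ and $|v_k|\le\sqrt\e\,W_{2,k}\rho_k^\ell$ on $B_k$;
\item[(c)] $|f_k-g_k\cdot h_k|\le\e W_{1,k}W_{2,k}\rho_k^M$ on $B_k$.
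\end{itemize}
For $k=0$ we have $W_{i,0}=W_i(0)$, $f_0=f(0)$ and $\rho_0\ge1/4$. So we may take $Q_0=(W_1(0),0,\dots,0)$ and $u_0=v_0=0$. Assume now that (a)--(c) hold up to the index $k$.

\smallskip
\emph{Step 3: the size of $(g_k,h_k)$.} By \eqref{Wjk}, on $B_k$ we have
\[
W_{i,j}\,\rho_j\lesssim W_{i,k}\min\{(\delta_k/t_j)^\eta,\ t_j/\delta_k\}\qquad(j\le k).
\]
Summing the two geometric series gives
\begin{equation}\label{up}
|g_k|\lesssim W_{1,k},\qquad|h_k|\lesssim W_{2,k}\quad\text{on }B_k.
\end{equation}

Next let $j\le k$ and $z\in\Sigma_j\cap B_k$. Suppose that either $j=k$ or $|z|\le1-c_1t_{j+1}$. We claim that
\begin{equation}\label{down}
|g_k(z)|\ge\tfrac12c_1W_{1,j}(z)\ \text{ if $j$ is even},\qquad
|h_k(z)|\ge\tfrac12c_1W_{2,j}(z)\ \text{ if $j$ is odd}.
\end{equation}
By symmetry let $j$ be even. We estimate the terms of $g_k(z)-Q_j(z)$ by (a), (b) and \eqref{Wjk}.
\begin{itemize}
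\item A term of index $l<j$ is $\lesssim A^{-\eta(j-l)}W_{1,j}(z)$, because $\delta_j(z)<3t_j$ and $\delta_l(z)\ge t_l$.
\item The terms $u_j$ and $u_{j+1}$ are $\lesssim\sqrt\e A^KW_{1,j}(z)$. The map $Q_{j+1}$ does not occur in $g_k$.
\item If $l\ge j+2$, then $\rho_l(z)\le t_l/(c_1t_{j+1})$. A term of index $l$ is therefore
\[
\lesssim A^{K(l-j)-\ell(l-j-1)}W_{1,j}(z)\le A^{-(l-j-1)}W_{1,j}(z).
\]
\end{itemize}
The total is $\lesssim(A^{-\eta}+\sqrt\e A^K+A^{-1})W_{1,j}(z)$. This proves \eqref{down} for $A$ large and $\e$ small.

Put $R=1+c_1t_k$. Given $|z|<R$, let $j\le k$ be the largest index with $z\in\Sigma_j$. If $j<k$, then $|z|\le1-c_1t_{j+1}$, and so $\delta_j(z)/\delta_k(z)\lesssim A$. In either case \eqref{down} and \eqref{Wjk} give
\begin{equation}\label{nondeg}
|g_k|/W_{1,k}+|h_k|/W_{2,k}\gtrsim A^{-K}\qquad(|z|<R).
\end{equation}

\smallskip
\emph{Step 4: a Newton step.} The weights $w\mapsto W_{i,k}(Rw)$ on $\Bn$ satisfy (W1) with the same $K$, since $R(1-2t_k)<1$. By \eqref{up} and \eqref{nondeg}, Lemma \ref{div} applies to $g_k(Rw)$ and $h_k(Rw)$ with $L\asymp A^K$. This fixes $M$, independently of $k$ and $\e$.

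We have $\delta(z/R)\le2\delta_k(z)$ for $|z|<R$. If $A\ge2/c_1$, then also $\delta_k(z)\lesssim\delta(z/R)$ on $B_{k+1}$. So (c) and Lemma \ref{div} give holomorphic maps $u,v$ such that, on $B_{k+1}$,
\begin{equation}\label{newton}
\begin{gathered}
g_k\cdot v+u\cdot h_k=f_k-g_k\cdot h_k,\\
|u|\le C_A\e W_{1,k}\rho_k^M,\qquad|v|\le C_A\e W_{2,k}\rho_k^M.
\end{gathered}
\end{equation}
Put $u_{k+1}=u$ and $v_{k+1}=v$. Since $\rho_k\le A\rho_{k+1}$ and $W_{i,k}\lesssim W_{i,k+1}$, condition (b) holds for $k+1$ when $\e$ is small.

\smallskip
\emph{Step 5: the correction $Q_{k+1}$.} Suppose that $k$ is even. For odd $k$, interchange the roles of $(g_k,u,W_1)$ and $(h_k,v,W_2)$. We check \eqref{H} for $G=g_k+u$ and $t=t_{k+1}$.

Let $a\in\Sn$ and $z\in B_{k+1}$. For small $\e$, \eqref{down} and \eqref{newton} give $|G(a)|\ge\frac14c_1W_{1,k}(a)$. By \eqref{up}, \eqref{newton} and \eqref{Wpsi},
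\[
|G(z)|\le C_2|G(a)|\,|\psi_a(z)|^{-K},
\]
where $C_2$ depends only on $n,K,\eta$. This gives \eqref{H} when $|\psi_a(z)|\le1/C_2$.

Otherwise $|1-\langle z,a\rangle|\lesssim t$ and $||z|-1|\lesssim t$. Let $R'=1+At$ be the radius of $B_k$. Then \eqref{cosh} shows that $\cosh d(z/R',a/R')=1+O(1/A)$. We apply \eqref{lip} to $g_k(R'\,\cdot)$ and use \eqref{newton} to get
\[
|G(z)-G(a)|\lesssim\big(A^{-1/2}+C_A\e\big)W_{1,k}(a).
\]
Thus $|G(z)|\le2|G(a)|$ for $A$ large and $\e$ small, and \eqref{H} holds again.

Lemma \ref{jump}, with $W=W_2$, now gives $Q_{k+1}$ satisfying (a) and $G\cdot Q_{k+1}=0$. As $g_{k+1}=G$ and $h_{k+1}=h_k+v+Q_{k+1}$, we have
\[
f_{k+1}-g_{k+1}\cdot h_{k+1}=f_{k+1}-f_k-u\cdot v.
\]
By \eqref{diff} and \eqref{newton}, this is at most $C_A\e^2W_{1,k+1}W_{2,k+1}\rho_{k+1}^M$ in modulus. So (c) holds for $k+1$ when $\e$ is small. None of the conditions imposed on $A$, $M$ and $\e$ involves $k$, and the induction is complete.

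\smallskip
\emph{Step 6: the limit.} On $\Bn$ we have $W_{i,k}\le KW_i$ and $\rho_k(z)\le t_k/(1-|z|)$. By (a) and (b), $g_k$ and $h_k$ converge locally uniformly to holomorphic maps $g$ and $h$. By \eqref{up}, $|g|\lesssim W_1$ and $|h|\lesssim W_2$. By \eqref{approx} and (c), $f=g\cdot h$. Finally, for even $j\ge2$, \eqref{down} gives $|g|\gtrsim W_{1,j}\asymp W_1$ on the sphere $|z|=1-c_1t_j/2$. To undo the normalization of $f$, divide $h$ by $\e^2$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{low}

Put $s_i=(n+1+\alpha_i)/p_i$. By \eqref{sub}, functions in $A^{p_i}_{\alpha_i}$ are $O(\delta^{-s_i})$. We use two standard properties of an irreducible analytic subset of a ball of positive dimension: it is connected and noncompact, and it satisfies the maximum principle.

\begin{proof}[\textbf{Proof of Theorem \ref{lower}(i)}]
Let $\theta=\min\{q/p_1,q/p_2\}\le1/2$, and let $m$ be the largest integer less than $\theta n$. Suppose that $2N\le m$. We will reach a contradiction, which proves that $2N\ge m+1\ge\theta n$.

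We have $n-m\ge m+1$ and $m/q<\min\{s_1,s_2\}$. Choose $s$ with
\[
\max\{s_1,s_2\}<s<s_1+s_2-\frac mq=\frac{n+1+\beta-m}q.
\]
Apply Theorem \ref{pointwise} to the zero function on $\mathbb B_m$. It gives a holomorphic $G:\mathbb B_m\to\C^{m+1}$ with $|G|\lesssim\delta^{-s-1/2}$ everywhere, and $|G|\asymp\delta^{-s-1/2}$ on spheres of radii $r_j\to1$. For $(x,y)\in\Bn\subset\C^m\times\C^{n-m}$, put
\[
f(x,y)=\sum_{j=1}^{m+1}y_jG_j(x).
\]
Then $|f(x,y)|\lesssim\delta(x)^{-s}$. Integrating first in $y$, we get
\[
\|f\|_{q,\beta}^q\lesssim\int_{\mathbb B_m}\delta(x)^{n-m+\beta-qs}\,dv(x)<\infty.
\]

Write $f=g\cdot h$, where $g$ and $h$ have $N$ components, in $A^{p_1}_{\alpha_1}$ and $A^{p_2}_{\alpha_2}$ respectively. The map $x\mapsto(g(x,0),h(x,0))$ takes values in a quadric of dimension $2N-1<m$. So one of its fibers has an irreducible component $Z$ of positive dimension, and $Z$ meets all the spheres $|x|=r_j$ with $j$ large.

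On $Z\times\{0\}$ the vectors $g$ and $h$ are constant. Cauchy's estimates on the ball $|y|^2\le\delta(x)/2$ give
\[
|G_j(x)|=\Big|g\cdot\frac{\partial h}{\partial y_j}+h\cdot\frac{\partial g}{\partial y_j}\Big|(x,0)\lesssim\delta(x)^{-\max\{s_1,s_2\}-1/2}\qquad(x\in Z).
\]
This contradicts the lower bound for $G$.
\end{proof}

For part (ii) we need two lemmas. The invariant length of a vector $X$ at $z$ is $\|X\|_z=|\varphi_z'(z)X|$. It satisfies $|X|\le\|X\|_z\le|X|/\delta(z)$. By a \emph{disk of size $c$ at $z$} we mean a holomorphic map $\gamma$ from the unit disk to $\Bn$ with $\gamma(0)=z$ and $\|\gamma'(0)\|_z=c$.

\begin{lemma}\label{brody}
Let $n\ge2$ and $T>0$. There is $c=c(n,T)>0$ with the following property. If $h:\Bn\to\C^{n-1}$ is holomorphic and $\delta^T|h|$ is bounded, then some fiber of $h$ contains disks of size $c$ at points arbitrarily close to $\Sn$.
\end{lemma}

\begin{proof}
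Let $r\le n-1$ be the maximal rank of the Jacobian matrix $h'$. Cramer's rule gives a holomorphic vector field $X\not\equiv0$ with $h'X=0$, whose components are zero or, up to sign, minors of $h'$ of order $r$. (If $r=0$, take a constant field.) Since $|h'|\lesssim\delta^{-T-1}$, we have $\|X(z)\|_z\,\delta(z)^L\to0$ as $|z|\to1$, where $L=n(T+1)$.

Take $z_0$ with $X(z_0)\ne0$, and let $Z$ be the fiber of $h$ through $z_0$. Its components have positive dimension. By the maximum principle there are $w_j\in Z$ with $|w_j|\to1$ and $|X(w_j)|\ge|X(z_0)|/2$. The function
\[
\Phi_j(z)=\|X(z)\|_z\,\delta(z)^L\,|1-\langle z,w_j\rangle|^{-L-1}
\]
attains its maximum over $Z$ at some point $z_j$. The $\Phi_j$ are locally uniformly bounded, whereas $\Phi_j(w_j)\ge|X(w_j)|/\delta(w_j)\to\infty$. Hence $|z_j|\to1$. By \eqref{comp},
\[
\|X(z)\|_z\le e^{4L+2}\,\|X(z_j)\|_{z_j}\qquad(z\in Z\cap D(z_j,1)).
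\]

Let $Y$ be the image of the field $X/\|X(z_j)\|_{z_j}$ under $\varphi_{z_j}$. Then $|Y(0)|=1$, and $|Y|\le e^{4L+2}$ on $\varphi_{z_j}(Z)\cap\{|z|\le1/2\}$. The complex integral curve $\Gamma$ of $Y$ through $0$ stays in $\varphi_{z_j}(Z)$, because $h'X=0$. So it cannot reach $|z|=1/2$ while $|\lambda|<c=e^{-4L-2}/2$, and it is defined on this whole disk. The map $\lambda\mapsto\varphi_{z_j}(\Gamma(c\lambda))$ is a disk of size $c$ at $z_j$ contained in $Z$.
\end{proof}

\begin{lemma}\label{hyp}
For each $c>0$ there is $s_0=s_0(n,c)$ such that the following holds for $s\ge s_0$. There is a holomorphic $f$ with $|f|\lesssim\delta^{-s}$ such that every disk of size $c$, at any point $z$, passes through a point $w\in D(z,1)$ where $|f(w)|\gtrsim\delta(w)^{-s}$.
\end{lemma}

\begin{proof}
Let $s\ge81n^2$. Implicit constants depend only on $n$. Let $\Lambda\subset\Bn$ be a maximal $s^{-1/2}$-separated set for $d$. Comparing $\tau$-measures, we see that for $z\in\Bn$ and $D\ge0$ the number of $a\in\Lambda$ with $\sqrt s\,d(z,a)\le D$ is at most
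\begin{equation}\label{count}
\Big(\frac{\sinh((D+1/2)/\sqrt s)}{\sinh(1/(2\sqrt s))}\Big)^{2n}\le\big(2\sinh(D+1/2)\big)^{2n}\lesssim e^{2nD}.
\end{equation}

The operators
\[
U_aF(z)=F(\varphi_a(z))\,\frac{\delta(a)^s}{(1-\langle z,a\rangle)^{2s}}
\]
satisfy $U_a^2=I$ and $\delta^s|U_aF|=(\delta^s|F|)\circ\varphi_a$. Let $E$ be the space of polynomials on $\C^n$ of degree less than $2n$, with a fixed Hilbert norm. For $\xi\in E$ put $\Psi_a\xi=U_a[\xi(\sqrt s\,\cdot)]$. If $D=\sqrt s\,d(z,a)$, then
\begin{equation}\label{peak}
\delta(z)^s|\Psi_a\xi(z)|\lesssim|\xi|\,(1+D)^{2n}\cosh^{-2s}(D/\sqrt s)\lesssim|\xi|\,e^{-9nD}.
\end{equation}
Here we used that $\cosh^{-2s}(D/\sqrt s)$ decreases in $s$, so that it is at most its value for $s=81n^2$. By \eqref{count} and \eqref{peak}, the function $f=\sum_a\Psi_a\xi_a$ satisfies $|f|\lesssim\delta^{-s}$ whenever all $|\xi_a|\le1$.

Let $X_b=\{(x,y)\in\C^n\times\C^n:|x|\le1,\ |y|=1\}$, which has real dimension $4n-1$. Let $T_{ab}(x,y)\xi\in\C^{2n}$ consist of the first $2n$ Taylor coefficients at $0$ of
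\[
\lambda\mapsto(U_b\Psi_a\xi)\big((x+\lambda y)/\sqrt s\big).
\]
For $|x|\le3$ we have $\delta(x/\sqrt s)^s\asymp1$ and $\sqrt s\,d(0,x/\sqrt s)\le4$. So \eqref{count}, \eqref{peak} and Cauchy's estimates give condition (i) of Lemma \ref{avoid} with $\omega_{ab}=Ce^{-9n\sqrt s\,d(a,b)}$.

The map $T_{bb}(x,y)$ sends $\xi$ to the coefficients of the polynomial $\xi(x+\lambda y)$. It is onto and does not depend on $s$ or $b$. By compactness, condition (ii) holds with $r=2n$. We choose the $\xi_a$ by Lemma \ref{avoid}. Then the functions $F_b(x)=(U_bf)(x/\sqrt s)$ satisfy $|F_b|\lesssim1$ for $|x|\le3$, and by Cauchy's estimates
\begin{equation}\label{lines}
\max_{|\lambda|\le1}|F_b(x+\lambda y)|\gtrsim1\qquad(b\in\Lambda,\ |x|\le1,\ |y|=1).
\end{equation}

Now let $\gamma$ be a disk of size $c$ at $z$. Choose $b\in\Lambda$ with $d(z,b)\le s^{-1/2}$, and put $\tilde\gamma=\varphi_b\circ\gamma$. Then $|\tilde\gamma(0)|\le s^{-1/2}$ and $\mu=|\tilde\gamma'(0)|\ge c/2$. Suppose that $c\sqrt s\ge4$. By Taylor's formula, for $|\lambda|\le1$,
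\[
\Gamma(\lambda):=\sqrt s\,\tilde\gamma\big(\lambda/(\mu\sqrt s)\big)=x+\lambda y+O(c^{-2}s^{-1/2}),
\]
with $|x|\le1$ and $|y|=1$. The $F_b$ are uniformly Lipschitz on $\{|x|\le5/2\}$. So if $s$ is large in terms of $n$ and $c$, then \eqref{lines} gives $|F_b(\Gamma(\lambda))|\gtrsim1$ for some $|\lambda|\le1$. The point $w=\gamma(\lambda/(\mu\sqrt s))$ has the required properties.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{lower}(ii)}]
We may assume that $n\ge2$. Take $c$ from Lemma \ref{brody}, and then $s_0$ from Lemma \ref{hyp}. By hypothesis $s_2\le T$ and
\[
s_1<\frac{1+\alpha_1}{p_1}+\frac{1+\alpha_2}{p_2}=\frac{1+\beta}q.
\]
Choose $s$ with $\max\{s_0,s_1\}<s<(1+\beta)/q$. The function $f$ of Lemma \ref{hyp} belongs to $A^q_\beta$.

Suppose that $f=g\cdot h$, where $g$ and $h$ have $n-1$ components, in $A^{p_1}_{\alpha_1}$ and $A^{p_2}_{\alpha_2}$ respectively. On the fiber of $h$ given by Lemma \ref{brody} we have $|f|\lesssim|g|\lesssim\delta^{-s_1}$. By Lemma \ref{hyp}, this fiber contains points arbitrarily close to $\Sn$ at which $|f|\gtrsim\delta^{-s}$. Since $s>s_1$, this is a contradiction.
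\end{proof}

\section{Further results}\label{fur}

\subsection{Growth spaces and sums of squares}
Let $a,b>0$. By Theorem \ref{pointwise}, every holomorphic $f=O(\delta^{-a-b})$ is a sum of $n+1$ products $gh$ with $g=O(\delta^{-a})$ and $h=O(\delta^{-b})$.

Since $4gh=(g+h)^2-(g-h)^2$, Theorem \ref{main} also shows that every $f\in A^q_\beta$ is a sum of $2n+2$ squares of functions in $A^{2q}_\beta$.

\subsection{The exact number of products}
It remains open whether $n$ products always suffice. For $n=1$ and equal weights this is Horowitz's theorem. For $n=1$ and distinct weights the question is raised in \cite{DRWW}, and Proposition \ref{general} gives two products. Our proof needs the last coordinate because the correction $Q$ of Lemma \ref{jump} must not vanish on $\Sn$. It also needs $\eta>0$ in (W2), so it does not cover the Hardy spaces.

\end{document}
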